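\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\Oeps}{O_\eps}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ddim}{\mathrm{ddim}}
\newcommand{\E}{\mathbb{E}}

\title{Tight Bounds for Light Spanners via Stochastic Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filtser and Neiman showed that every $(t,\delta)$-decomposable $n$-point metric has a $(2+\eps)t$-spanner with lightness $\Oeps(t\delta^{-1}\log^2n)$ and $\Oeps(n\delta^{-1}\log n\log t)$ edges. Later improvements still lose factors that grow with $n$ or with the dimension.

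We show that stretch $(1+\eps)(2t+2)$ is attainable with lightness $\Oeps(1/\delta)$ and $\Oeps(n/\delta)$ edges. More generally, for every integer $k\ge1$, stretch $(1+\eps)(2(2k-1)t+6k-4)$ is attainable with lightness $\Oeps(\delta^{-1/k})$ and $\Oeps(n\delta^{-1/k})$ edges. Both bounds are optimal, even for spanners of any stretch below $2(2k+1)t$. The value $2t+2$ is an exact threshold: for $t\ge2$, any smaller stretch may require a superlinear number of edges, already when $\delta=1/4$.

It follows that linear size and constant lightness can be achieved together with stretch $O(\sqrt{\log n})$ in Euclidean space, and with stretch $O(\ddim)$ in metrics of doubling dimension $\ddim$.
\end{abstract}

\section{Introduction}
\subsection{Spanners}

Let $(X,d_X)$ be a metric space on $n$ points, and let $H$ be a graph on $X$ whose edges are weighted by $d_X$. We call $H$ a spanner of \emph{stretch} $s$, or an $s$-spanner, if $d_H(x,y)\le s\cdot d_X(x,y)$ for all $x,y$. One would like $H$ to have few edges and small \emph{lightness}, that is, total weight comparable to that of a minimum spanning tree (MST).

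Every metric has a spanner of stretch $(1+\eps)(2k-1)$ with $O(n^{1+1/k})$ edges and lightness $\Oeps(n^{1/k})$ \cite{ADDJS93,CW18}. For linear size and constant lightness this requires stretch $\Theta(\log n)$. If the metric has doubling constant $\lambda$ (every ball is covered by $\lambda$ balls of half the radius), then stretch $1+\eps$ is possible, but the sparsity and lightness are exponential in $\ddim=\log\lambda$ \cite{BLW19}. The study of the range in between began with Har-Peled, Indyk and Sidiropoulos \cite{HIS13}, who built Euclidean $O(t)$-spanners with $\tilde O(n^{1+1/t^2})$ edges.

\subsection{Stochastic Decompositions}

A metric is $(t,\delta)$-\emph{decomposable} if for every $\Delta>0$ it has a random partition into clusters of diameter at most $t\Delta$, in which each pair at distance at most $\Delta$ shares a cluster with probability at least $\delta$. Filtser and Neiman \cite{FN22} identified this as the property behind the construction of \cite{HIS13}. Their main theorem gives each such metric a $(2+\eps)t$-spanner with
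\begin{equation}\label{eq:FN}
\text{lightness }\ \Oeps\Big(\frac t\delta\log^2n\Big)\qquad\text{and}\qquad\Oeps\Big(\frac n\delta\log n\log t\Big)\ \text{ edges.}
\end{equation}

Le and Solomon \cite{LS23} gave a general reduction from light spanners to spanners for a single distance scale. Applied to the construction of \cite{FN22}, it lowers the lightness to $\Oeps(t\delta^{-1}\log n)$. Filtser \cite{Fil23} obtained light spanners from locality sensitive orderings. These pay for the number of orderings, which is $\tilde O(d)$ at stretch $O(\sqrt d)$ in $\ell_2^d$, and $\tilde O(\ddim)$ at stretch $O(\ddim)$ in doubling metrics. New decompositions for $\ell_p$ with $p>2$ were found in \cite{KP25,KPS25,NR25}, and the spanners derived from them inherit logarithmic losses as in \eqref{eq:FN}.

One of these losses seems inherent in the method: about $\delta^{-1}\log n$ random partitions are sampled so that every close pair is clustered, and each partition costs $n$ edges.

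\subsection{Our Results}

We show that an additive $2$ in the stretch removes all the extra factors in \eqref{eq:FN}, and that further stretch can be exchanged for a smaller power of $1/\delta$. Put
\[
s_k=(2k-1)(2t+3)-1=2(2k-1)t+6k-4,\qquad\text{so that } s_1=2t+2 .
\]
Theorem~\ref{thm:main} gives every $(t,\delta)$-decomposable metric a $(1+\eps)s_k$-spanner with lightness $\Oeps(\delta^{-1/k})$ and $\Oeps(n\delta^{-1/k})$ edges. For $t\ge4/\eps$, the case $k=1$ already achieves the stretch $(2+\eps)t$ of \cite{FN22}. For every $t$, we achieve that stretch with a single additional factor of $\log n$.

Theorem~\ref{thm:lower} shows that lightness $\Omega(\delta^{-1/k})$ and $\Omega(n\delta^{-1/k})$ edges are necessary for every stretch below $2(2k+1)t$. No girth conjecture is needed. Thus the worst-case lightness and number of edges per point are $\Theta(\delta^{-1/k})$ for each stretch $s$ with $s_k<s<2(2k+1)t$, where the constant depends only on $s/s_k$. For instance, they are $\Theta(1/\delta)$ for $2t+2<s<6t$. For all $s\ge6t$ they are $\delta^{-\Theta(t/s)}$, up to constant factors.

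One might hope for $\Oeps(n/\delta)$ edges at stretch $(2+\eps)t$ for all $t$ and $\eps$. Theorem~\ref{thm:threshold} refutes this. For every $t\ge2$ and $\delta=1/4$, stretch below $2t+2$ may require $\Omega(n\sqrt{\log n})$ edges, and stretch below $2t+1$ may require $\Omega(n\log n/\log\log n)$ edges. So the additive $2$ is exactly right, and our remaining factor of $\log n$ is right up to $\log\log n$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|l|}
\hline
&\textbf{Stretch}&\textbf{Lightness}&\textbf{Edges}&\\\hline
$(t,\delta)$-decomposable&$(1+\eps)s_k$&$\Oeps(\delta^{-1/k})$&$\Oeps(n\delta^{-1/k})$&Theorem~\ref{thm:main}\\
&$(2+\eps)t$&$\Oeps(\delta^{-1}\log n)$&$\Oeps(n\delta^{-1}\log n)$&\\\hline
$\ell_2^d$&$O(t)$&$O(2^{d/t^2})$&$O(n2^{d/t^2})$&Corollary~\ref{cor:norms}\\
$\ell_p$, $1\le p\le2$&$O(t)$&$O(n^{1/t^p})$&$O(n^{1+1/t^p})$&\\
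$\ell_p$, $2<p<\infty$&$O_p(t)$&$O(n^{1/t^2})$&$O(n^{1+1/t^2})$&\\\hline
Doubling constant $\lambda$&$O(t)$&$O(\lambda^{1/t})$&$O(n\lambda^{1/t})$&Corollary~\ref{cor:doubling}\\\hline
$K_r$-minor-free graph&$O(t)$&$O(r^{1/t})$&a subgraph&Corollary~\ref{cor:minor}\\\hline
\end{tabular}
\caption{The upper bounds of this paper, for every $t\ge1$. No logarithmic factors are hidden.}\label{tab:results}
\end{table}

Table~\ref{tab:results} lists the consequences for specific spaces. For small $t$, earlier bounds can absorb their logarithms into the exponent, so the gain is at the sparse end of each tradeoff. To our knowledge, neither linear size nor constant lightness was known at stretch $O(\sqrt{\log n})$ in Euclidean space, and constant lightness was not known at stretch $O(\ddim)$ in doubling metrics.

Two matters are left unresolved. For $k\ge2$ we do not locate the point between $2(2k-1)t$ and $s_k$ at which the exponent drops to $1/k$. Also, our lower bounds concern the class of decomposable metrics and do not apply to Euclidean space. Whether the exponent $1/t^2$ is necessary there remains open; see \cite{KP26}.

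\section{Preliminaries}

Throughout, $n=|X|\ge2$, the smallest distance in $X$ is $1$, and $T$ is an MST of $X$, of weight $L$. We write $w(H)$ for the weight of a graph $H$. The notation $\Oeps$ suppresses factors polynomial in $1/\eps$ and nothing else. Logarithms are binary.

\paragraph{Nets.} An $r$-\emph{net} of $Y\subseteq X$ is a subset of $Y$ whose pairwise distances exceed $r$ and that comes within distance $r$ of every point of $Y$. For an increasing sequence of radii, nets can be chosen to be nested, by extending greedily from the coarsest one.

\paragraph{Stochastic Decompositions.} We use the definition of \cite{FN22}.
\begin{definition}
A $(t,\Delta,\delta)$-\emph{decomposition} is a distribution over partitions $\mathcal P$ of $X$ into clusters of diameter at most $t\Delta$, such that $\Pr[\mathcal P(x)=\mathcal P(y)]\ge\delta$ whenever $d_X(x,y)\le\Delta$. Here $\mathcal P(x)$ is the cluster of $x$, $t\ge1$ and $0<\delta\le1$. The metric is $(t,\delta)$-\emph{decomposable} if such a distribution exists for every $\Delta>0$.
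\end{definition}
A decomposition of $X$ restricts to a decomposition of any subset.

\paragraph{Local Spanners.} When a scale $\Delta$ is fixed, two distinct points are \emph{close} if their distance is at most $\Delta$. The next notion is a variant of the spanner oracles of \cite{LS23}.
\begin{definition}
A graph $H$ on $Y\subseteq X$ is an $(s,\Delta)$-\emph{local spanner} of $Y$ if $d_H(x,y)\le s\Delta$ for all close $x,y\in Y$. Its $\Delta$-\emph{cost} is $|E(H)|+w(H)/\Delta$. We say that $X$ is $(s,W)$-\emph{spannable}, where $W\ge1$, if for every $\Delta>0$ each $Y\subseteq X$ has an $(s,\Delta)$-local spanner of $\Delta$-cost at most $W|Y|$.
\end{definition}

Putting a star on each cluster loses a factor $t$ in the weight. We use shallow-light trees instead.

\begin{claim}\label{clm:slt}
Let $Q\subseteq X$ have diameter at most $t\Delta$, and let $\eps\in(0,1]$. There is a forest on $Q$ of $\Delta$-cost $O(|Q|/\eps)$ in which any $x,y\in Q$ with $d_X(x,y)\le3\Delta$ are at distance at most $2(1+\eps)t\Delta$.
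\end{claim}
\begin{proof}
Let $Q'$ be a connected component of the graph on $Q$ joining points at distance at most $3\Delta$. The MST of $Q'$ weighs at most $3\Delta|Q'|$. Fix a root in $Q'$. By \cite{KRY95}, the complete graph on $Q'$ has a spanning tree, at most $1+2/\eps$ times heavier than its MST, that preserves distances from the root up to a factor $1+\eps$. Take one such tree for each component.
\end{proof}

\section{Light Spanner Construction}

The construction has three steps. The first handles a single scale. We still sample many partitions, but the later ones are applied only to geometrically shrinking subsets of the points. Each point is linked to $O(1/\delta)$ nearby \emph{helpers}, which stand in for it in partitions that it takes no part in. The two edges to the helpers are the source of the additive $2$. The second step exchanges stretch for cost, by running the first step on a small dominating set. The third step combines the scales, and pays at each scale only for points that still have a poorly connected neighbor.

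\begin{theorem}\label{thm:main}
Let $(X,d_X)$ be a $(t,\delta)$-decomposable $n$-point metric, and let $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] For every integer $k\ge1$, $X$ has a spanner of stretch $(1+\eps)\big((2k-1)(2t+3)-1\big)$ with lightness $\Oeps(\delta^{-1/k})$ and $\Oeps(n\delta^{-1/k})$ edges.
\item[(b)] $X$ has a spanner of stretch $(2+\eps)t$ with lightness $\Oeps(\delta^{-1}\log n)$ and $\Oeps(n\delta^{-1}\log n)$ edges.
\end{enumerate}
\end{theorem}

\subsection{A Single Scale}

The count of exposed points in the next proof is in the spirit of the sampling lemma of Karger, Klein and Tarjan \cite{KKT95}.

\begin{lemma}\label{lem:single}
Let $X$ be $(t,\delta)$-decomposable and $\eps\in(0,1]$. Then $X$ is
\[
\text{(a) }\ \Big(2(1+\eps)t+2,\ O\big(\tfrac1{\eps\delta}\big)\Big)\text{-spannable},\qquad
\text{(b) }\ \Big(2(1+\eps)t,\ O\big(\tfrac{\log n}{\eps\delta}\big)\Big)\text{-spannable}.
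\]
\end{lemma}
\begin{proof}
Fix $\Delta$, a set $Y$ of $m$ points, and a $(t,\Delta,\delta)$-decomposition of $Y$. For (b), argue as in \cite{FN22}: by the union bound, some $\lceil2\delta^{-1}\ln n\rceil$ partitions from the support cluster every close pair at least once. Apply Claim~\ref{clm:slt} to all their clusters. We turn to (a).

\paragraph{Choosing helpers.} For a close pair $x,y$, let $A_{xy}$ be the event $\mathcal P(x)=\mathcal P(y)$. Order $Y$ uniformly at random. Each $x\in Y$ scans this order and maintains an event $U_x$, initially empty. A point $y$ close to $x$ is currently \emph{exposed for $x$} if
\[
\Pr_{\mathcal P}[A_{xy}\setminus U_x]>\delta/4 .
\]
When the scan reaches an exposed point $y$, we make $y$ a \emph{helper} of $x$, add the edge $\{x,y\}$, and replace $U_x$ by $U_x\cup A_{xy}$. Each helper raises $\Pr[U_x]$ by more than $\delta/4$, so $x$ has at most $4/\delta$ helpers.

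Let $u_a$ be the number of points exposed for $x$ after $a$ steps. This sequence is non-increasing, and a point that has been scanned is not exposed. Given the first $a<m$ points of the order, the next one therefore becomes a helper with probability $u_a/(m-a)\ge u_a/m$. Hence $\sum_a\E[u_a]\le4m/\delta$, and by monotonicity $\E[u_a]\le4m/(\delta(a+1))$.

For $j\ge0$, let $R_j$ consist of the first $\lfloor m2^{-j}\rfloor$ points of the order. We have shown that
\begin{equation}\label{eq:exposed}
\E\big[\text{number of points exposed for $x$ after scanning $R_j$}\big]\le2^{j+2}/\delta .
\end{equation}
The \emph{level} of a close pair is the largest $j$ such that, after scanning $R_j$, neither point is exposed for the other. It exists, because this condition holds for $R_0=Y$ and fails when $R_j=\emptyset$. Applying \eqref{eq:exposed} to $R_{j+1}$, the expected number of pairs of level $j$ is at most $2^{j+3}m/\delta$.

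\paragraph{Connecting helpers.} For each $j$ with $R_j\neq\emptyset$, draw $\lceil4j/\delta\rceil$ independent partitions. For every cluster $P$ of each of them, add the forest of Claim~\ref{clm:slt} on $P\cap R_j$.

Let $x,y$ have level $j$, and consider $U_x$ and $U_y$ after scanning $R_j$. We have $\Pr[A_{xy}\cap U_x\cap U_y]\ge\delta/2$. When this event occurs, $x$ and $y$ have helpers $x',y'\in R_j$ that lie in the same cluster. Since $d_X(x',y')\le3\Delta$, we get a path from $x$ to $y$ of length at most $\Delta+2(1+\eps)t\Delta+\Delta$. The event fails in all the partitions drawn for $j$ with probability at most $(1-\delta/2)^{4j/\delta}\le e^{-2j}$. In that case we add the edge $\{x,y\}$.

The result is always a local spanner of the required stretch, and its expected $\Delta$-cost is at most
\[
\frac{8m}\delta+\sum_{j\ge0}\Big\lceil\frac{4j}\delta\Big\rceil\cdot O\Big(\frac{m2^{-j}}\eps\Big)+2\sum_{j\ge0}e^{-2j}\cdot\frac{2^{j+3}m}\delta=O\Big(\frac m{\eps\delta}\Big).\qedhere
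\]
\end{proof}

\subsection{Trading Stretch for Cost}

Treating dense and sparse regions separately is a standard idea for graph spanners, see e.g.\ \cite{BS07}. In the sparse regions we adapt the exponential shifts of \cite{MPVX15,EN19}.

\begin{lemma}\label{lem:trade}
If $X$ is $(s,W)$-spannable, then for every integer $k\ge1$ it is $\big((2k-1)(s+1)-1,\ O(W^{1/k})\big)$-spannable, with an absolute constant in the $O(\cdot)$.
\end{lemma}
\begin{proof}
Assume $k\ge2$, fix $\Delta$ and a set $Y$ of $m$ points, and put $D=2W^{1/k}$. Let $G$ be the graph of close pairs in $Y$, and let $h$ be the hop distance in $G$. Initially all points are unmarked. As long as some $v\in Y$ has at least $D^{k-1}$ unmarked points within $k-1$ hops, put $v$ in a set $R$ and mark those points. At the end $|R|\le m/D^{k-1}$. Let $U$ be the set of unmarked points. Every $v\in Y$ has fewer than $D^{k-1}$ points of $U$ within $k-1$ hops.

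\paragraph{Pairs of marked points.} Add a breadth-first forest of $G$ rooted at $R$. Add also an $(s,(2k-1)\Delta)$-local spanner of $R$, of $\Delta$-cost at most
\[
(2k-1)W|R|\le(2k-1)2^{1-k}W^{1/k}m\le Dm .
\]
The roots of two close marked points are at distance at most $(2k-1)\Delta$. So the two points are now joined by a path of length at most $(2k-2)\Delta+s(2k-1)\Delta$, as required.

\paragraph{Pairs that meet $U$.} We work in the components of $G$ that meet $U$. Each $u\in U$ independently draws $\rho_u>0$ with $\Pr[\rho_u>a]=D^{-a}$ for $a\ge0$, and sets $r_u=\min\{\rho_u,k-1\}$. Define
\[
f_x(u)=r_u-h(u,x),\qquad f_x=\max_{u\in U}f_x(u),\qquad C(x)=\{u\in U: h(u,x)\le k-1,\ f_x(u)\ge f_x-1\}.
\]
For every $x$ and every $u\in C(x)\setminus\{x\}$, add the first edge $\{x,x'\}$ of a shortest path in $G$ from $x$ to $u$. Since $f_{x'}(u)=f_x(u)+1\ge f_x\ge f_{x'}-1$, we have $u\in C(x')$. By induction, the added edges join $x$ to $u$ in $h(u,x)$ hops.

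Let $x,y$ be close, with at least one of them in $U$, and assume $f_x\ge f_y$. Then $f_x>0$. A point $u$ attaining $f_x$ has $h(u,x)<r_u$, so $h(u,x)\le k-2$ and $h(u,y)\le k-1$. Also $f_y(u)\ge f_x-1\ge f_y-1$. Thus $u\in C(x)\cap C(y)$, and $x,y$ are joined by at most $2k-3$ edges of $G$.

It remains to bound $\E|C(x)|$. Fix $u\in U$ within $k-1$ hops of $x$, condition on the other shifts, and let $a=h(u,x)+\max_{u'\ne u}f_x(u')$, which may be $-\infty$. For $u\in C(x)$ we need $\rho_u\ge a-1$.
\begin{itemize}
\item If $a\ge k-1$, this has probability at most $D^{2-k}$.
\item If $a<k-1$, it has probability at most $D\Pr[\rho_u>a]$, and the event $\rho_u>a$ makes $u$ the unique maximizer of $f_x(\cdot)$.
\end{itemize}
There is at most one unique maximizer, so summing over $u$ gives $\E|C(x)|\le D^{k-1}D^{2-k}+D=2D$. The expected total $\Delta$-cost is therefore $O(Dm)$.
\end{proof}

\subsection{Combining the Scales}

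The lightness bound in the next lemma is essentially the reduction of Le and Solomon \cite{LS23}, and our potential function follows their approach and that of \cite{CW18,BLW19}. We need one graph that is both light and sparse, so we include a short proof. The stretch analysis is that of \cite{FN22}, and the edge count follows \cite{HIS13,KP26}.

\begin{lemma}\label{lem:scales}
Let $X$ be $(s,W)$-spannable with $s\ge2$, and let $\eps\in(0,1/10]$. Then $X$ has a $(1+O(\eps))s$-spanner with lightness $\Oeps(W)$ and $\Oeps(Wn)$ edges.
\end{lemma}

\begin{algorithm}[ht]
\caption{$H=\texttt{Spanner-From-Local-Spanners}((X,d_X),s,\eps)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Put $\Delta_i=(1+\eps)^i$, and let $I$ be the least index with $\Delta_I\ge2L$.
\STATE Take nested sets $N_0\supseteq N_1\supseteq\cdots$, where $N_i$ is an $\eps\Delta_i$-net of $X$. Set $H_0=T$.
\FOR{$i=0,1,\dots,I$}
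\STATE Call a pair $x,y\in N_i$ \emph{open} if $d_X(x,y)\le\Delta_i$ and $d_{H_i}(x,y)>2\Delta_i$.
\STATE Let $Y_i$ be the set of points in open pairs, and let $Z_i$ be a $4\Delta_i$-net of $Y_i$.
\STATE Form $H_{i+1}$ from $H_i$ by adding:\\
\quad(i) an $(s,\Delta_i)$-local spanner of $Y_i$ of $\Delta_i$-cost at most $W|Y_i|$;\\
\quad(ii) for each $z\in Z_i$, the edge of one open pair containing $z$;\\
\quad(iii) for each $x\in Y_i\setminus Z_i$, an edge to a nearest point of $Z_i$.
\ENDFOR
\RETURN $H=H_{I+1}$.
\end{algorithmic}
\end{algorithm}

\begin{proof}
Run Algorithm~\ref{alg:main}. The edges added in round $i$ have $\Delta_i$-cost $O(W|Y_i|)$. Set $H_i=H$ for $i>I$, and let $b=\lceil\log_{1+\eps}(18/\eps)\rceil$, so that $\eps\Delta_{i+b}\ge18\Delta_i$.

\paragraph{Stretch bound.} We show by induction on $d_X(x,y)$ that the stretch is at most $\alpha=(1+\eps)s/(1-4\eps-2\eps^2)$. Let $i$ be the least index with $d_X(x,y)\le(1-2\eps)\Delta_i$. Then $1\le i\le I$ and $\Delta_i<\frac{1+\eps}{1-2\eps}d_X(x,y)$. Choose $\tilde x,\tilde y\in N_i$ within $\eps\Delta_i$ of $x$ and $y$ respectively. Then $d_X(\tilde x,\tilde y)\le\Delta_i$. As $s\ge2$, we have $d_H(\tilde x,\tilde y)\le s\Delta_i$, whether or not this pair is open. Since $\eps\Delta_i<d_X(x,y)$, the induction hypothesis applies to $x,\tilde x$ and to $y,\tilde y$, and
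\[
d_H(x,y)\le(s+2\eps\alpha)\Delta_i\le(s+2\eps\alpha)\tfrac{1+\eps}{1-2\eps}\,d_X(x,y)=\alpha\cdot d_X(x,y).
\]

\paragraph{Sparsity bound.} The open pairs form a graph on $Y_i$ without isolated vertices. Hence $Y_i$ can be partitioned into stars of this graph with at least two points each. A star has diameter at most $2\Delta_i$, so it contains at most one point of $N_{i+b}$. Therefore $|Y_i|\le2(|N_i|-|N_{i+b}|)$, and $\sum_i|Y_i|\le2bn$.

\paragraph{Lightness bound.} For the analysis, subdivide the edges of $T$ into pieces of length at most $\eps/2$, and regard the new vertices as belonging to every $H_i$. A \emph{cover} is a family of nonempty vertex sets such that the two ends of each piece lie in a common member. Since $T$ is connected, the intersection graph of a cover is connected. Define
\[
\Phi_i=\min\Big\{\sum_{C\in\mathcal C}\diam_{H_i}(C)\ :\ \mathcal C\text{ is a cover, and }\diam_{H_i}(C)\le\eps\Delta_i/2\text{ for all }C\in\mathcal C\Big\}.
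\]
The pieces themselves form a cover, so $L\ge\Phi_0\ge\Phi_1\ge\dots\ge0$. We will prove that
\begin{equation}\label{eq:drop}
\Delta_i|Y_i|=O\big(\eps^{-2}(\Phi_i-\Phi_{i+b})+\eps^{-1}\Delta_i\big).
\end{equation}
Summing over $i\le I$ gives $\sum_i\Delta_i|Y_i|=O(b\eps^{-2}L)$, and hence $w(H)=\Oeps(W)\cdot L$.

Fix $i$ with $Y_i\ne\emptyset$, and write $\Delta=\Delta_i$, $r=\eps\Delta/4$ and $\Psi=\Phi_i-\Phi_{i+b}$. We first construct a cover $\mathcal C$ with weights $\omega$ such that
\[
\diam_{H_i}(C)\le\omega(C),\qquad r\le\omega(C)\le\eps\Delta,\qquad\sum_{C\in\mathcal C}\omega(C)\le\Phi_i .
\]
Start from an optimal cover, weighted by its diameters, which are at most $2r$. Call a member \emph{small} if its weight is below $r$. While two small members intersect, merge them and add their weights. More than one member remains, because an open pair exists. So each remaining small member intersects a member that is not small, and we merge it into one such member. Each resulting set has diameter at most $4r$, and at most the total weight of its parts. Give it the smaller of these two numbers as its weight.

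Let $\Gamma$ be a spanning tree of the intersection graph of $\mathcal C$. For $x\in C$ and $y\in C'$, the distance $d_{H_i}(x,y)$ is at most the total weight of the nodes on the $\Gamma$-path from $C$ to $C'$, ends included.

A \emph{group} is a subfamily $A\subseteq\mathcal C$ whose union has $H_{i+1}$-diameter at most $9\Delta$. Its \emph{gain} is $\omega(A)$ minus this diameter. Replacing disjoint groups by their unions yields a cover that is admissible for $\Phi_{i+b}$. Consequently, \emph{the total gain of any collection of disjoint groups is at most $\Psi$}. We use this three times.

\smallskip\noindent\emph{Step 1: the number $\ell$ of leaves of $\Gamma$.} Root $\Gamma$. For $a\in\{0,1,2\}$, delete all edges between depths $j$ and $j+1$ with $j\equiv a\pmod 3$. Paths in the resulting components have at most five nodes, so these components are disjoint groups. A tree with at least two nodes has exactly $2+\sum_v(\deg v-2)^+$ leaves, and a path contains at most two of them. So each component gains at least $r\sum_v(\deg v-2)^+$, with degrees taken in the component. Each node of $\Gamma$ keeps all its edges for at least one value of $a$. Summing over $a$ gives $3\Psi\ge r(\ell-2)$, that is,
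\[
\ell\le2+3\Psi/r .
\]

\noindent\emph{Step 2: the size of $Z_i$.} Let $z\in Z_i$, let $\{z,y\}$ be the edge added for it in (ii), and choose members $C_z\ni z$ and $C_y\ni y$. As the pair is open, the $\Gamma$-path from $C_z$ to $C_y$ weighs more than $2\Delta$. Extend it to a path between two leaves. On this path, take three subpaths, each as long as possible:
\begin{itemize}
\item from $C_z$ towards $C_y$, of weight at most $2\Delta$;
\item from $C_z$ away from $C_y$, of weight at most $2\Delta$;
\item from $C_y$ away from $C_z$, of weight at most $\Delta$.
\end{itemize}
The first stops before $C_y$, so the subpaths overlap only in $C_z$. Let $A_z$ be the set of their nodes. Thanks to the edge $\{z,y\}$, the union of $A_z$ lies within $H_{i+1}$-distance $2\Delta$ of $z$. Thus the $A_z$ are groups of diameter at most $4\Delta$. They are disjoint, because the points of $Z_i$ are more than $4\Delta$ apart.

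At most $\ell$ of these groups contain a leaf. In any other group, each subpath is within $\eps\Delta$ of its weight limit. Then $\omega(A_z)\ge(5-4\eps)\Delta$, and the gain is at least $\Delta/2$. Hence
\[
|Z_i|\le\ell+2\Psi/\Delta .
\]

\noindent\emph{Step 3: the size of $Y_i$.} For each $x\in Y_i$ choose a member of $\mathcal C$ containing it. These members are distinct, since $Y_i\subseteq N_i$. Sort them according to the point of $Z_i$ to which $x$ is equal or is joined in (iii). This gives $|Z_i|$ disjoint groups, each of diameter at most $2(4+\eps)\Delta\le9\Delta$. So
\[
\Psi\ge r|Y_i|-9\Delta|Z_i| .
\]
Together the three steps give $r|Y_i|=O(\Psi/\eps+\Delta)$, which is \eqref{eq:drop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:single}(a) and Lemma~\ref{lem:trade}, $X$ is $\big((1+\eps)s_k,\ O((\eps\delta)^{-1/k})\big)$-spannable. Lemma~\ref{lem:scales} then gives (a), after dividing $\eps$ by an absolute constant. Part (b) follows in the same way from Lemma~\ref{lem:single}(b) and Lemma~\ref{lem:scales}.
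\end{proof}

\section{Corollaries and Extensions}

In this section we apply Theorem~\ref{thm:main}(a) with $\eps=1/2$.

\subsection{High Dimensional Normed Spaces}

\begin{corollary}\label{cor:norms}
Let $X$ be a set of $n$ points and $t\ge1$. Then $X$ has a spanner with lightness $O(W)$ and $O(Wn)$ edges, where
\begin{enumerate}
\item[(a)] if $X\subset\ell_2^d$, the stretch is $O(t)$ and $W=2^{d/t^2}$;
\item[(b)] if $X\subset\ell_p$ with $1\le p\le2$, the stretch is $O(t)$ and $W=n^{1/t^p}$;
\item[(c)] if $X\subset\ell_p$ with $2<p<\infty$, the stretch is $O_p(t)$ and $W=n^{1/t^2}$.
\end{enumerate}
In particular, every Euclidean $n$-point set has an $O(\sqrt{\log n})$-spanner with $O(n)$ edges and constant lightness.
\end{corollary}
\begin{proof}
Take $k=1$. By Lemma~\ref{lem:ball} below, finite subsets of $\ell_2^d$ are $(2t,\Omega(2^{-d/t^2}))$-decomposable. This gives (a).

A Euclidean $n$-point set embeds with distortion $2$ in dimension $O(\log n)$ \cite{JL84}, so it is $(O(\tau),\Omega(n^{-1/\tau^2}))$-decomposable for all $\tau\ge1$. For $1\le p\le2$, the metric $\|x-y\|_p^{p/2}$ is Euclidean \cite{Sch38}. Taking $\tau=t^{p/2}$ shows that $X$ is $(O(t),\Omega(n^{-1/t^p}))$-decomposable (see also \cite{KP25}). This gives (b).

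For $p>2$ and $t\ge1$, every $n$-point subset of $\ell_p$ is $(O_p(t),n^{-1/t^2})$-decomposable by \cite[Remark~1.6]{KPS25}. This gives (c).
\end{proof}

\subsection{Doubling Metrics}

Because of the parameter $k$, a very crude decomposition suffices here.

\begin{corollary}\label{cor:doubling}
For every $t\ge1$, an $n$-point metric with doubling constant $\lambda$ has an $O(t)$-spanner with lightness $O(\lambda^{1/t})$ and $O(n\lambda^{1/t})$ edges. In particular, it has an $O(\ddim)$-spanner with constant lightness and $O(n)$ edges.
\end{corollary}
\begin{proof}
Order a $\Delta$-net at random, and assign each point to the first net point within distance $2\Delta$ of it. If $d_X(x,y)\le\Delta$, then some net point is within $2\Delta$ of both $x$ and $y$, and at most $2\lambda^2$ net points are within $2\Delta$ of either. So the metric is $(4,1/(2\lambda^2))$-decomposable. Take $k=\lceil2t\rceil$.
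\end{proof}

\subsection{Graph Spanners}

If $d_X$ is the shortest path metric of a graph, we can obtain a subgraph by substituting a shortest path for each spanner edge. This increases neither the stretch nor the weight. The padded decompositions of Conroy and Filtser \cite{CF25} show that $K_r$-minor-free graphs are $(O(1),r^{-O(1)})$-decomposable. Taking $k=\Theta(t)$ gives the following.

\begin{corollary}\label{cor:minor}
For every $t\ge1$, a weighted $K_r$-minor-free graph has a subgraph of stretch $O(t)$ and lightness $O(r^{1/t})$.
\end{corollary}

Bodwin, Hoppenworth and Tan \cite{BHT25} obtain lightness $\Oeps(r^{2/(k+1)}\,\mathrm{polylog}\,r)$ at stretch $(1+\eps)(2k-1)$. Their constant in the stretch is better, while Corollary~\ref{cor:minor} reaches constant lightness at stretch $O(\log r)$. A graph of genus $g\ge2$ excludes some $K_r$ with $r=O(\sqrt g)$, so it has a subgraph of stretch $O(\log g)$ and constant lightness.

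\section{Lower Bounds}

Our examples are truncations of the metric of an unweighted graph $G$ of large girth. Let $d_X\le d_G$ be a metric on the vertices of $G$, and call a pair \emph{shortened} if $d_X(x,y)<d_G(x,y)$. The following rank argument is in the spirit of Rabinovich and Raz \cite{RR98}.

\begin{claim}\label{clm:rank}
Suppose that $G$ has girth greater than $2S+2$. Let $H$ be a graph weighted by $d_X$, and let $E'\subseteq E(G)$. If the ends of each edge of $E'$ are joined in $H$ by a path of length at most $S$ with at most one shortened edge, then $|E(H)|\ge|E'|$.
\end{claim}
\begin{proof}
For each edge of $H$ whose ends are connected in $G$, fix a shortest $G$-path between them, and view it as a vector in $\mathbb F_2^{E(G)}$. Consider $e\in E'$ and its path in $H$. The edges that are not shortened have total $G$-length at most $S$. The ends of the shortened edge, if there is one, are therefore at $G$-distance at most $S+1$, by going around through $e$.

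So $e$ and the fixed $G$-paths form a closed walk of length at most $2S+2$. By the girth assumption this walk stays in a tree, and thus uses every edge an even number of times. Hence the unit vector of every $e\in E'$ lies in the span of the at most $|E(H)|$ fixed vectors.
\end{proof}

\subsection{The Dependence on $\delta$}

\begin{theorem}\label{thm:lower}
For all $t\ge1$, $\delta\in(0,1]$ and integers $k\ge1$, there are arbitrarily large $(t,\delta)$-decomposable metrics in which every spanner of stretch less than $2(2k+1)t$ has $\Omega(n\delta^{-1/k})$ edges and lightness $\Omega(\delta^{-1/k})$. The implied constants are absolute.
\end{theorem}
\begin{proof}
Put $D=\lfloor(4\delta)^{-1/k}\rfloor$ and $M=(2k+1)t$. If $D\le2$ then $\delta^{-1/k}\le12$, and the uniform metric is an example. Otherwise, let $G$ be an arbitrarily large connected $D$-regular graph of girth greater than $4M+2$ \cite{ES63}, and set $d_X=\min\{d_G,M\}$.

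A path of length less than $2M$ has at most one shortened edge. By Claim~\ref{clm:rank}, each spanner of stretch less than $2M$ has at least $nD/2$ edges. Every edge weighs at least $1$ and $L=n-1$, so the lightness is at least $D/2$.

It remains to check decomposability. For $\Delta<1$ use singletons, and for $\Delta\ge2k+1$ use a single cluster. Otherwise let $j=\lfloor\Delta\rfloor\le2k$, so that close pairs have $G$-distance at most $j$. If $j=2a$, consider the balls of radius $a$ in $G$. If $j=2a+1$, consider for each edge of $G$ the union of the balls of radius $a$ around its two ends. These sets have diameter at most $j\le t\Delta$, and every close pair lies in one of them. A ball of radius $a$ has at most $2D^a$ vertices, so each vertex lies in at most $2D^k$ of the sets.

Order the sets at random, and assign each vertex to the first set containing it. A close pair is then clustered together with probability at least $1/(4D^k)\ge\delta$.
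\end{proof}

\begin{remark}
The same argument with $M=t$ gives $(t,1)$-decomposable metrics in which stretch less than $2t$ requires $n^{1+\Omega(1/t)}$ edges, by taking $G$ to be a dense graph of girth greater than $4t+2$.
\end{remark}

\subsection{The Threshold $2t+2$}

\begin{theorem}\label{thm:threshold}
Fix $t\ge2$. There are arbitrarily large $(t,1/4)$-decomposable metrics in which
\begin{enumerate}
\item[(a)] every spanner of stretch less than $2t+2$ has $\Omega(n\sqrt{\log n})$ edges,
\end{enumerate}
and arbitrarily large $(t,1/4)$-decomposable metrics in which
\begin{enumerate}
\item[(b)] every spanner of stretch less than $2t+1$ has $\Omega(n\log n/\log\log n)$ edges.
\end{enumerate}
The lightness of these spanners is $\Omega(\sqrt{\log n}/t)$ and $\Omega(\log n/(t\log\log n))$, respectively.
\end{theorem}

We prove the two parts together. Let $K$ be an integer that is large in terms of $t$, and set
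\[
X=[q]^K,\qquad D=2^K,\qquad m=K/200,\qquad q=4^K\text{ in (a)},\qquad q=K^3\text{ in (b)}.
\]
Then $m=\Theta(\sqrt{\log n})$ in (a) and $m=\Theta(\log n/\log\log n)$ in (b). Two points \emph{meet} if they agree in some coordinate. A \emph{correlated pair} $(x,y)$ is drawn as follows. Choose $x\in X$ and $A\subseteq[K]$ uniformly. Let $y$ agree with $x$ on $A$, and choose its other coordinates uniformly and independently. We need a special case of reverse hypercontractivity \cite{MOS13}, which has a short proof.

\begin{claim}\label{clm:reverse}
For all $f,g:X\to[0,\infty)$, a correlated pair satisfies $\E[f(x)^2g(y)^2]\ge(\E f)^2(\E g)^2$.
\end{claim}
\begin{proof}
Let $K=1$. We may assume $\E f=\E g=1$. Let $\alpha,\beta$ be the standard deviations of $f,g$. The left side equals $\frac12\E[f^2g^2]+\frac12(1+\alpha^2)(1+\beta^2)$. Here $\E[f^2g^2]\ge2\E[fg]-1\ge1-2\alpha\beta$, and $(1+\alpha^2)(1+\beta^2)\ge1+2\alpha\beta$, so it is at least $1$. For $K>1$, condition on the last coordinates of $x$ and $y$, apply induction, and then apply the case $K=1$ to the conditional means.
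\end{proof}

A \emph{candidate} is a graph $H$ on $X$ with at most $mn$ edges, together with a set of \emph{marked} edges of $H$ of maximum degree at most $4D$. Let $N(x)$ be the set of $H$-neighbors of $x$ that meet $x$. Let $\Sigma(y)$ be the set of points reachable from $y$ by one edge, or by two edges at least one of which is marked. The candidate \emph{serves} the pair $x,y$ if
\begin{itemize}
\item in case (a): $N(x)\cap\Sigma(y)\ne\emptyset$ or $N(y)\cap\Sigma(x)\ne\emptyset$;
\item in case (b): $N(x)\cap N(y)\ne\emptyset$.
\end{itemize}

\begin{claim}\label{clm:unserved}
For every candidate, a correlated pair is unserved with probability at least $2^{-K/10}$.
\end{claim}
\begin{proof}
For uniform $x$ we have $\E|N(x)|\le2m$ and $\E|\Sigma(x)|\le2m+2\cdot2m\cdot4D\le18mD$.

\emph{Case (a).} For each $v\in N(x)$ choose one coordinate in which $v$ and $x$ agree, and let $J_x$ be the set of chosen coordinates. By convexity, $\Pr[A\cap J_x=\emptyset]=\E[2^{-|J_x|}]\ge2^{-2m}$. Given $A$ and the coordinates of $x$ in $A$, the points $x$ and $y$ are independent and identically distributed. So by Cauchy--Schwarz, $A$ avoids $J_x\cup J_y$ with probability at least $2^{-4m}$.

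Suppose this happens and $v\in N(x)\cap\Sigma(y)$. Then $x_j=v_j$ for some $j\notin A$. Given $y$ and $A$, each such $x_j$ is uniform. So the probability that $x_j=v_j$ for some $j\notin A$ and $v\in\Sigma(y)$ is at most $K\,\E|\Sigma(y)|/q$. The same holds with $x$ and $y$ exchanged. The pair is thus unserved with probability at least $2^{-4m}-36mDK/q\ge2^{-K/10}$.

\emph{Case (b).} Let $x,x'$ be independent and uniform. A fixed point meets $x'$ with probability at most $K/q$, so $N(x)$ and $N(x')$ intersect with probability at most $2mK/q\le1/4$. By Markov's inequality, $|N(x)|+|N(x')|\le8m$ with probability at least $1/2$.

Color the points of $X$ red or blue, uniformly and independently. Let $f(x)$ indicate that $N(x)$ is all red, and let $g(x)$ indicate that $N(x)$ is all blue. By the two estimates above, the average of $\E f\cdot\E g$ over the colorings is at least $2^{-8m-2}$. Fix a coloring that attains this bound. A pair with $f(x)=g(y)=1$ is unserved, and by Claim~\ref{clm:reverse} this event has probability at least $2^{-16m-4}\ge2^{-K/10}$.
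\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $\nu$ be the law of a correlated pair conditioned on $K/4\le|A|\le3K/4$. The condition fails with probability at most $2e^{-K/8}$. So under $\nu$, every candidate leaves the pair unserved with probability at least $\eta=2^{-K/10-1}$. The law $\nu$ is symmetric, has uniform marginals, and satisfies $\nu(x,y)\le q^{-K/4}/n$.

\paragraph{The graph.} Form a multigraph from $nD$ independent samples of $\nu$. As $K\to\infty$, the following hold with probability tending to $1$.
\begin{enumerate}
\item Every point lies in at most $4D$ samples. This follows from the Chernoff bound, as the mean is at most $2D$ and $\log n\le2K^2$.
\item There are at most $n$ cycles of length at most $4t+6$, counting loops and parallel edges. Indeed, $\ell$ given samples, with given orientations, form a closed walk with probability at most $q^{-K/4}n^{1-\ell}$. So the expected number of $\ell$-cycles is at most $n(2D)^\ell q^{-K/4}=o(n)$.
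\item Every candidate leaves at least $\eta nD/2$ samples unserved. For one candidate this fails with probability at most $e^{-\eta nD/8}$, and there are only $e^{O(nK^3)}$ candidates.
\end{enumerate}
Fix such an outcome and delete an edge from each short cycle. We obtain a simple graph $G$ of girth greater than $4t+6$, in which every candidate leaves at least $\eta nD/2-n>mn$ edges unserved.

\paragraph{The metric.} Define
\[
d_X(x,y)=\begin{cases}\min\{d_G(x,y),\,t\}&\text{if $x$ and $y$ meet,}\\ \min\{d_G(x,y),\,t+1\}&\text{otherwise.}\end{cases}
\]
To check the triangle inequality, take distinct $x,y,z$. If one of the pairs $x,y$ and $y,z$ is shortened, then $d_X(x,y)+d_X(y,z)\ge t+1$. Otherwise this sum is at least $d_G(x,z)$.

The metric is $(t,1/4)$-decomposable. For $\Delta<1$ use singletons, and for $\Delta\ge2$ use a single cluster, since $t+1\le2t$. For $1\le\Delta<2$, partition $X$ by the value of a uniformly random coordinate. The clusters have diameter at most $t$. The close pairs are exactly the edges of $G$, and each of them agrees in at least $K/4$ coordinates.

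\paragraph{The spanner.} Suppose that $H$ is a spanner of the stated stretch with at most $mn$ edges. Mark the edges of $H$ that belong to $G$; this gives a candidate. Consider an edge $\{x,y\}$ of $G$ whose shortest path in $H$ has at least two shortened edges. We show that it is served. Note that a shortened edge has length $t$ if its ends meet, and length $t+1$ otherwise.

In case (b) the path has length less than $2t+1$. So it consists of exactly two shortened edges of length $t$, and its middle point lies in $N(x)\cap N(y)$.

In case (a) the path has length less than $2t+2\le3t$, which leaves two possibilities. Either it consists of two shortened edges, at least one of length $t$, or it consists of two shortened edges of length $t$ and one marked edge. In both cases, after possibly exchanging $x$ and $y$, the first edge $\{x,v\}$ is shortened and has length $t$. Then $v\in N(x)\cap\Sigma(y)$.

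Thus each of the more than $mn$ unserved edges of $G$ is spanned by a path of length less than $2t+2$ with at most one shortened edge. Claim~\ref{clm:rank} gives $|E(H)|>mn$, a contradiction. The lightness bounds follow because every edge weighs at least $1$ and $L\le(t+1)n$.
\end{proof}

\section{Decomposition for $d$-Dimensional Euclidean Space}

We finally supply the decomposition used in Corollary~\ref{cor:norms}. It is the ball carving of \cite{CCGGP98,AI06}, also used in \cite{FN22}. We include the estimate because we cannot afford to lose a power of $d$ in $\delta$.

\begin{lemma}\label{lem:ball}
For all $d\ge1$ and $t\ge2$, every finite subset of $\ell_2^d$ is $(t,\Omega(e^{-2d/t^2}))$-decomposable.
\end{lemma}
\begin{proof}
Let $B_x$ be the ball of radius $t\Delta/2$ around $x$. Draw independent uniform centers from a box containing all the balls $B_x$, and assign $x$ to the first center that falls in $B_x$. The clusters have diameter at most $t\Delta$. A close pair $x,y$ is clustered together with probability $\mathrm{vol}(B_x\cap B_y)/\mathrm{vol}(B_x\cup B_y)$. The intersection consists of two caps, so this ratio is at least $\Pr[\xi_1\ge1/t]$, where $\xi$ is uniform in the unit ball.

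The density of $\xi_1$ is $c_d(1-u^2)^{(d-1)/2}$, with $c_d=\Omega(\sqrt d)$. On the interval $[1/t,\,1/t+1/(4\sqrt d)]\subseteq[0,3/4]$ we have $1-u^2\ge e^{-2u^2}$ and $u^2\le2/t^2+1/(8d)$. The density there is at least $c_de^{-2d/t^2-1/8}$, and integrating over the interval gives the bound.
\end{proof}

\end{document}
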